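\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Dn}{\widehat{\mathcal{D}}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp minimax goodness-of-fit tests for large Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
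We consider the problem of testing whether a $p$-dimensional Gaussian vector obeys a given graphical model, all of whose parameters are unknown, from $n$ independent observations. The graph is directed acyclic, or it prescribes the zeros of the inverse covariance matrix, or those of the covariance matrix. The alternative is separated from the model by $\varphi$ in normalized relative Frobenius norm.

We construct a U-statistic from independent estimators of the parameters and prove matching upper and lower bounds. For every graph whose maximal degree (in-degree in the directed case) is $o(\min(n,p))$, the minimax type II error probability at level $w$ is $\Phi(z_{1-w}-n\varphi^2)+o(1)$. This is also its value when the null covariance matrix is known, although the model may have up to $o(np)$ parameters. No relation between $n$ and $p$ is needed. For directed and for decomposable graphs the covariance matrix is arbitrary. In the other cases we assume a bounded spectrum. Sphericity and bandedness of the matrix or of its inverse are particular cases.

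Moreover, we show that the formula fails for degrees of order $n$. Without a bound on the spectrum, it fails for undirected graphs of degree three, and the squared separation rate can grow by a factor of the order of the degree.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} 62H15, 62H22, 62G10, 62C20

\medskip
\noindent{\bf Key Words:} bandedness, composite null hypothesis, covariance matrix, graphical model, high-dimensional data, minimax separation rate, sharp asymptotics, U-statistic

\section{Introduction}

In genomics, brain imaging, spatial statistics and econometrics, the dependence between a large number of variables is commonly described by a graph. Estimators that use the graph are justified only if it fits the data, and this has to be tested. The null hypothesis is then composite, and it usually has many more parameters than there are observations.

Let $X_1,\dots,X_n$ be independent $\mathcal N_p(0,\Sigma)$ vectors. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\langle A,B\rangle=\tr(A^\top B)$ and $\sym A=(A+A^\top)/2$. We fix $M>1$ and call $\mathcal W_M$ the set of symmetric matrices with spectrum in $[1/M,M]$.

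Let $G$ be a known graph on $\{1,\dots,p\}$. The set $S_j$ consists of $j$ and its parents if $G$ is directed, and of $j$ and its neighbours otherwise. We put $q=\max_j|S_j|$. For an undirected graph, $\cL_G$ is the space of symmetric matrices $A$ with $A_{ij}=0$ for $i\notin S_j$, and $P_G$ is the orthogonal projection onto $\cL_G$. A model is given by a parameter set $\cS$ and a set $\cA$ containing the inverse covariance matrices that it allows. We study the three classical kinds.

\begin{itemize}
\item[(D)] \emph{Directed acyclic graphs.} The vertices are numbered so that parents precede their children. The set $\cS$ contains all positive definite matrices, and
\[
\cA=\{L^\top L:\ L_{jj}>0,\ L_{jl}=0\text{ for }l\notin S_j\}.
\]
Every decomposable undirected model is of this kind, with $q$ the size of the largest clique \cite{Lau}. Examples are banded inverses, trees and independence of blocks.
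\item[(U)] \emph{Undirected graphs.} Here $\cS=\mathcal W_M$ and $\cA=\cL$, where $\cL$ is any linear space with $I\in\cL\subset\cL_G$. The choice $\cL=\cL_G$ gives the usual Gaussian graphical model. Smaller spaces give sphericity or stationary Markov fields.
\item[(C)] \emph{Covariance graphs.} Here $\cS=\{\Sigma>0:\|\Sigma\|\le M,\ P_G\Sigma\in\mathcal W_M\}$ and $\cA=\{A:A^{-1}\in\cL_G\cap\mathcal W_M\}$. Bandedness of $\Sigma$ is an example.
\end{itemize}

We test the null hypothesis
\[
H_0:\ \Sigma\in\cS,\quad \Sigma^{-1}\in\cA
\]
against the alternative $H_1:\Sigma\in Q(\varphi)=\{\Sigma\in\cS:d(\Sigma)\ge\varphi\}$, where
\begin{equation}\label{dist}
d^2(\Sigma)=\inf_{A\in\cA}\frac1{2p}\,\|\Sigma^{1/2}A\Sigma^{1/2}-I\|_F^2=\inf_{A\in\cA}\frac1{2p}\tr[(A\Sigma-I)^2].
\end{equation}
For $A=\Sigma_0^{-1}$, the norm in \eqref{dist} is $\|\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I\|_F$, the usual separation from a simple null hypothesis $\Sigma_0$. In model (U) with $\cL=\cL_G$, $d^2(\Sigma)$ is within a factor $M^2$ of $p^{-1}\sum(\Sigma^{-1})_{ij}^2$, summed over the missing edges.

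\bigskip

The simple null hypothesis is well understood. Cai and Ma \cite{CM} computed the power of a U-statistic which goes back to \cite{CZZ}, and proved its rate optimality for bounded $p/n$. Hansen, Ploberger and Tong \cite{HPT} show that this statistic attains the power envelope against an isotropic Gaussian mixture when $p/n$ has a positive limit, also with unknown scales. Butucea and Zgheib \cite{BZ} obtained sharp minimax constants against ellipsoids of correlation matrices. They name composite null hypotheses, such as sphericity and bandedness, as an important open direction.

Many tests exist for composite hypotheses. We mention \cite{QC,WXZ} for banded covariance matrices, \cite{AGL} for banded inverses, \cite{HW} for more general structures and \cite{VV,LZL} for undirected graphs. Much less is known about optimality in Frobenius norm. The closest work is that of Lin, Li, Tian and Huang \cite{LLTH}, whose Monte Carlo test has exact level for every undirected graph. They prove rate optimality, up to constants, when the graph consists of a clique joined to an independent set whose size is proportional to $n$. They point out that general graphs are beyond their power analysis. To our knowledge, no sharp minimax result was available for a general graph in any of the three models.

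The difficulty is the size of the nuisance parameter. A model can have about $pq$ parameters, and estimating them causes an error of order $q/n$ in $d^2$ (see \cite{Bha} for directed graphs). This is $q$ times the squared separation that we aim at.

\bigskip

We now describe the minimax criteria. A test $\Delta$ is a measurable function of the observations with values in $[0,1]$. Its maximal type I and type II error probabilities are
\[
\eta(\Delta)=\sup_{\Sigma\in H_0}\E_\Sigma\Delta,\qquad \beta(\Delta,\varphi)=\sup_{\Sigma\in Q(\varphi)}\E_\Sigma(1-\Delta),
\]
with $\sup\emptyset=0$. For a fixed $w\in(0,1)$, we put
\[
\beta_w(\varphi)=\inf_{\Delta:\eta(\Delta)\le w}\beta(\Delta,\varphi),\qquad \gamma(\varphi)=\inf_\Delta\{\eta(\Delta)+\beta(\Delta,\varphi)\}.
\]
Let $\Phi$ be the standard Gaussian distribution function and $\Phi(z_{1-w})=1-w$.

Our main result is that in the three models, along any sequence of graphs such that
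\begin{equation}\label{eps}
\eps:=\frac{q}{\min(n,p)}\to0,
\end{equation}
and for any sequence $\varphi>0$,
\begin{equation}\label{main}
\beta_w(\varphi)=\Phi(z_{1-w}-n\varphi^2)+o(1),\qquad \gamma(\varphi)=2\Phi(-n\varphi^2/2)+o(1).
\end{equation}
The sharp separation rate is therefore $\widetilde\varphi=n^{-1/2}$, whatever the graph. The right-hand sides are the error probabilities of the test in \cite{CM}, which uses the true null covariance matrix. Thus the unknown parameters cost nothing, even at the level of constants. When $p\ge n$, their number can be any $o(np)$, and $np$ is the number of scalar observations.

The test uses two independent estimators of the fitted inverse covariance matrix, so that the squared norm of the estimation error is replaced by an inner product of independent errors. This device is known in semiparametric estimation as double cross-fitting \cite{NR}. The main work is to control the errors of $p$ overlapping regressions, under the null and under every alternative. We do so by Gaussian integration by parts, without logarithmic loss.

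We also study the assumptions. Formula \eqref{main} fails in each model for some graphs with $q$ of order $n$. The bound on the spectrum, which is not needed in model (D), cannot be removed in model (U), even for graphs of degree three. We treat only Gaussian observations, and we do not restrict the alternatives to an ellipsoid as in \cite{BZ}.

\bigskip

Section~\ref{sec:test} defines the test and gives the upper bounds. Section~\ref{sec:opt} gives the lower bounds. Section~\ref{sec:limits} deals with large degrees and ill-conditioned models. The theorems are proved in Section~\ref{sec:proofs} and the auxiliary results in the Appendix.

\section{Test procedure and its sharp asymptotics}\label{sec:test}

Unless otherwise stated, limits are taken under \eqref{eps}, which implies that $n$ and $p$ tend to infinity. The letter $C$ denotes constants that depend only on $M$, and are absolute in model (D).

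\subsection{Construction and behaviour of the test statistic}

Put $m=\lceil n\eps^{1/4}\rceil$ and $n'=n-4m$. We keep $X_1,\dots,X_{n'}$ as the main sample and split the other observations into four batches of size $m$. For small $\eps$ we have $n'\ge n/2$, $q+3\le m/2$ and
\begin{equation}\label{sizes}
\frac qm\le\eps^{3/4},\qquad \frac{qn}m\le\eps^{3/4}\min(n,p),\qquad \frac{qn}{m^2}\le\eps^{1/2}\min\Big(1,\frac pn\Big).
\end{equation}
Given a batch with $m\times p$ data matrix $\bX$, let $\bX_{S_j}$ be the submatrix of the columns in $S_j$, and let
\[
\widehat\omega_j=(m-|S_j|-1)\,(\bX_{S_j}^\top\bX_{S_j})^{-1}e_j .
\]
Let $\widehat\theta_j$ be the least squares coefficient of column $j$ on the columns in $S_j\setminus\{j\}$. Both vectors are extended by zeros to $\R^p$. We define
\[
\widehat A=\sym\sum_{j=1}^p\widehat\omega_j(e_j-\widehat\theta_j)^\top\ \text{ in (D)},\qquad
\widehat A=P_\cL[\widehat\omega_1,\dots,\widehat\omega_p]\ \text{ in (U)}.
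\]
In (D), the $\widehat\omega_j$ come from one batch and the $\widehat\theta_j$ from another. In (U), $P_\cL$ is the orthogonal projection onto $\cL$. The batches provide two independent copies $\widehat A_1,\widehat A_2$ of $\widehat A$, and our statistic is
\begin{equation}\label{stat}
\Dn=\frac1{n'(n'-1)}\sum_{1\le i\ne l\le n'}(X_i^\top\widehat A_1X_l)(X_i^\top\widehat A_2X_l)-\frac1{n'}\sum_{i=1}^{n'}X_i^\top(\widehat A_1+\widehat A_2)X_i+p .
\end{equation}

In model (C), fix a smooth, compactly supported real function $f$ with $f(x)=1/x$ on $[1/M,M]$. From one batch, compute $\widehat\Sigma_G=P_G(\bX^\top\bX/m)$ and $\widehat W=f(\widehat\Sigma_G)$. With $Y_i=X_iX_i^\top-P_G(X_iX_i^\top)$, the statistic is
\begin{equation}\label{statC}
\Dn=\frac1{n'(n'-1)}\sum_{1\le i\ne l\le n'}\tr(\widehat WY_i\widehat WY_l).
\end{equation}

To describe what $\Dn$ estimates, put $\bar A=\E_\Sigma\widehat A$ in (D) and (U), and $\bar A=(P_G\Sigma)^{-1}$ in (C). Let
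\[
H=\Sigma^{1/2}\bar A\Sigma^{1/2}-I,\qquad \delta=\delta(\Sigma)=\|H\|_F .
\]

\begin{proposition}\label{fit}
For every $\Sigma\in\cS$ we have $\bar A\in\cA$, and hence $\delta^2\ge2p\,d^2(\Sigma)$. Under $H_0$ we have $\bar A=\Sigma^{-1}$ and $\delta=0$.
\end{proposition}

In model (D), $\delta^2/2$ is the sum of the squared correlations between the $p$ structural residuals. The next proposition compares $\Dn$ with the pivot
\[
\mathcal U_n=\frac1{n'(n'-1)}\sum_{1\le i\ne l\le n'}\langle\xi_i,\xi_l\rangle,\qquad \xi_i=\Sigma^{-1/2}X_iX_i^\top\Sigma^{-1/2}-I ,
\]
whose distribution does not depend on $\Sigma$.

\begin{proposition}\label{exp}
In the three models, for $\eps$ small enough and every $\Sigma\in\cS$,
\[
\E_\Sigma\big(\Dn-\delta^2-\mathcal U_n\big)^2\le C\eps^{1/4}\Big(\delta^2+\frac pn\Big)^2 .
\]
\end{proposition}

\subsection{Upper bounds on the error probabilities}

We use the test
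\[
\Delta^*(x)=\mathbf 1\Big(\frac n{2p}\Dn>x\Big).
\]
It does not depend on $\varphi$, and it depends on $M$ only in model (C).

\begin{theorem}\label{upper}
Assume \eqref{eps}. In each of the models (D), (U) and (C), uniformly over $\Sigma\in\cS$ and over $x$ in a bounded set,
\[
\E_\Sigma\Delta^*(x)=\Phi\Big(\frac{n\,\delta^2(\Sigma)}{2p}-x\Big)+o(1).
\]
Consequently, $\eta(\Delta^*(x))=1-\Phi(x)+o(1)$ and $\beta(\Delta^*(x),\varphi)\le\Phi(x-n\varphi^2)+o(1)$, and
\[
\beta_w(\varphi)\le\Phi(z_{1-w}-n\varphi^2)+o(1),\qquad\gamma(\varphi)\le2\Phi(-n\varphi^2/2)+o(1).
\]
\end{theorem}

The theorem holds along every sequence with $\eps\to0$. Hence any prescribed error probabilities are reached at $\varphi=C_1n^{-1/2}$ whenever $q\le\eps_0\min(n,p)$, for suitable constants $C_1$ and $\eps_0>0$.

\section{Asymptotic optimality}\label{sec:opt}

The upper bounds cannot be improved, even by a test that is told the null value of the parameters.

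\begin{theorem}\label{lower}
Assume \eqref{eps}. In each of the models (D), (U) and (C), for any sequence $\varphi>0$,
\[
\beta_w(\varphi)\ge\Phi(z_{1-w}-n\varphi^2)+o(1),\qquad\gamma(\varphi)\ge2\Phi(-n\varphi^2/2)+o(1).
\]
These bounds remain true if $H_0$ is reduced to the single point $\Sigma=I$.
\end{theorem}

Theorems~\ref{upper} and~\ref{lower} together give \eqref{main}.

The lower bound uses the following prior. Fix $u>0$ and let $\tau^2=2u/(np)$. Let $B$ be strictly lower triangular with independent $\mathcal N(0,\tau^2)$ entries. Put $V=B+B^\top$, $s_j^2=1-(j-1)\tau^2$ and
\[
\Sigma_B^{-1}=(I-B)^\top\diag(s_j^{-2})(I-B).
\]
Let $\PP_\pi$ be the resulting mixture of the distributions of the sample.

\begin{proposition}\label{prior}
Let $n,p\to\infty$.
\begin{itemize}
\item[(i)] We have $\|V\|+\|\Sigma_B-I\|=O_P(n^{-1/2})$, $\|V\|_F^2=(2up/n)(1+o_P(1))$ and
\[
\|\Sigma_B^{-1}-I+V\|+\|\Sigma_B-I-V\|=O_P(1/n).
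\]
\item[(ii)] Under $\PP_I$, $\log(d\PP_\pi/d\PP_I)$ converges in distribution to $\mathcal N(-u^2/2,u^2)$. Hence, for testing $\PP_I$ against $\PP_\pi$, the least type II error probability at level $w+o(1)$ tends to $\Phi(z_{1-w}-u)$, and the least total error probability tends to $2\Phi(-u/2)$.
\end{itemize}
\end{proposition}

An expansion like (ii) is proved in \cite{HPT} for an orthogonally invariant prior and proportional $n$ and $p$. The triangular form gives an explicit likelihood, which we can handle for all $n$ and $p$. It then remains to show that $\Sigma_B$ is almost as far from the whole model as it is from $I$.

\section{Large degrees and ill-conditioned models}\label{sec:limits}

We first show that the nuisance parameters are no longer free when the degree is of order $n$.

\begin{theorem}\label{degree}
Let $n\to\infty$ and $n\varphi^2\to u\in(0,\infty)$.
\begin{itemize}
\item[(i)] Let $n=o(p)$ and $D/n\to c\in(0,1)$. In model (D), let the parents of $j$ be $1,\dots,\min(j-1,D)$. Then
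\[
\beta_w(\varphi)\to\Phi\big(z_{1-w}-(1-c)u\big).
\]
\item[(ii)] Let $M>2$ and $p=8n^2$, and let $G$ be the union of $n$ disjoint cliques of size $8n$. In model (U) with $\cL=\cL_G$, and in model (C),
\[
\liminf\beta_w(\varphi)\ge\Phi(z_{1-w}-C_0u/M^2),
\]
where $C_0$ is an absolute constant.
\end{itemize}
\end{theorem}

Thus, when $n=o(p)$, formula \eqref{main} holds for all directed graphs of in-degree at most $D$ if and only if $D=o(n)$. Part (ii) contradicts \eqref{main} when $M$ is large.

Next we consider the bound on the spectrum. In view of model (D), one could expect it to be an artefact of the proof in model (U). This is not so.

\begin{theorem}\label{ill}
Let $3\le D\le n$ and $p\ge15n^2/D$. There is an undirected graph $G$ of maximal degree at most $D$ with the following property. If $\cA=\cL_G$ and $\cS$ is the set of all positive definite matrices, then
\[
\gamma(\varphi)=1\quad\text{and}\quad\beta_w(\varphi)=1-w\qquad\text{whenever }\varphi^2\le\frac D{270\,n}.
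\]
\end{theorem}

For $D=3$ this contradicts \eqref{main}. For $D\to\infty$ the squared separation rate is larger than $1/n$ by a factor of order at least $D$. The reason is that very strong interactions contract edges, so that a sparse model contains, in the limit, the model of any of its minors. This mechanism is familiar in spectral graph theory \cite{CdV}. We do not know whether the order $D/n$ is attainable for all undirected graphs without a bound on the spectrum.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{upper}]
The pivot $\mathcal U_n$ is the statistic of \cite{CM} for $n'$ standard Gaussian vectors. Its variance is $4p(p+1)/(n'(n'-1))$, and it is asymptotically normal whenever $n',p\to\infty$ \cite[Sections 3.1 and 3.2]{CM}. As $n'/n\to1$, the variable $Z_n=n\mathcal U_n/(2p)$ tends to $\mathcal N(0,1)$. With $\lambda=n\delta^2/(2p)$, Proposition~\ref{exp} gives
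\[
\frac n{2p}\Dn=\lambda+Z_n+\rho_n,\qquad \E_\Sigma\rho_n^2\le C\eps^{1/4}(1+\lambda)^2 .
\]
Take any sequence of matrices and bounded thresholds, and a subsequence along which $\lambda$ converges in $[0,\infty]$. If the limit is finite, the first claim follows from Slutsky's lemma. If it is infinite, both sides tend to one.

By Proposition~\ref{fit}, $\lambda=0$ under $H_0$ and $\lambda\ge n\varphi^2$ on $Q(\varphi)$. This gives the error probabilities of $\Delta^*(x)$. To bound $\beta_w$, let $x$ decrease to $z_{1-w}$. To bound $\gamma$, take $x=\min(n\varphi^2/2,x_0)$ and let $x_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By passing to subsequences, we may assume that $n\varphi^2\to u_0<\infty$, since the bounds are trivial for an infinite limit. Take $u>u_0$. The identity satisfies $H_0$ in the three models. By Proposition~\ref{prior}(ii), it suffices to show that $\Sigma_B\in Q(\varphi)$ with probability tending to one, and then to let $u$ decrease to $u_0$.

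The operator norm of a symmetric matrix is at most the largest $\ell_1$-norm of its rows. Hence $\|P_G(\Sigma_B-I)\|\le\sqrt q\,\|\Sigma_B-I\|=o_P(1)$ in model (C). So in all three models $\Sigma_B\in\cS$ with probability tending to one. Moreover, by Proposition~\ref{prior}(i),
\[
\|\Sigma_B^{1/2}A\Sigma_B^{1/2}-I\|_F\ge\lambda_{\min}(\Sigma_B)\big(\|A-I+V\|_F-O_P(\sqrt p/n)\big),
\]
uniformly in $A$. Therefore $d^2(\Sigma_B)\ge(1-o_P(1))u/n$ will follow from
\begin{equation}\label{far}
\inf_{A\in\cA}\|A-I+V\|_F^2\ge(1-o_P(1))\|V\|_F^2 .
\end{equation}

\emph{Models (D) and (U).} The entries of $A\in\cA$ are polynomials of degree at most two in $k=pq$ real parameters. Put $n_0=p(p-1)/2$, so that $k=o(n_0)$. Let $g=(B_{jl}/\tau)_{l<j}$, a standard Gaussian vector in $\R^{n_0}$, and let $y=(-A_{jl}/\tau)_{l<j}$. Then $\|A-I+V\|_F^2\ge2\tau^2|g-y|^2$.

Fix an integer $r\ge1$. Let $\tilde g$ be $g$ with its coordinates clipped to $[-r,r]$. Let $\tilde y$ be $y$ clipped in the same way and then rounded down to multiples of $1/r$. We have $|g-y|\ge|\tilde g-\tilde y|-\sqrt{n_0}/r$.

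The vector $\tilde y$ is determined by the signs of $J=(2r^2+1)n_0$ polynomials of degree at most two. By Warren's theorem \cite{War}, in the form given in \cite{Alon}, $J\ge k$ such polynomials in $k$ variables have at most $(16eJ/k)^k$ sign patterns in $\{-,0,+\}^J$. Hence $\tilde y$ takes $e^{o(n_0)}$ values. For each of them, Hoeffding's inequality gives $\PP(\langle\tilde g,\tilde y\rangle>n_0/r)\le\exp(-n_0/(2r^6))$. So, with probability tending to one,
\[
|\tilde g-\tilde y|^2\ge|\tilde g|^2-2n_0/r\quad\text{for all }A\in\cA .
\]
Since $|\tilde g|^2/n_0\to\E\min(g_1^2,r^2)$, we obtain \eqref{far} by letting $r\to\infty$.

\emph{Model (C).} Write $A^{-1}=I+Y$ with $Y\in\cL_G$, and put $x=\|A-I\|_F$. Then $\|Y\|_F\le Mx$ and $A-I=-Y+YAY$. Hence
\[
\|A-I+V\|_F^2\ge\|V\|_F^2-2M\|P_GV\|_F\,x+(1-2M^3\|V\|)x^2\ge\|V\|_F^2-2M^2\|P_GV\|_F^2
\]
as soon as $4M^3\|V\|\le1$. As $\E\|P_GV\|_F^2\le pq\tau^2=o(p/n)$, this proves \eqref{far}.
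\end{proof}

The next two proofs use the following remarks. First, the distance \eqref{dist} is unchanged when $\Sigma$ is replaced by $T\Sigma T^\top$, provided that $T^\top\cA T=\cA$.

Second, let $\mathbf Y$ be an $n\times D$ random matrix of rank $D$, let $\Pi$ be the projector onto its column space, and let $\mathbf R$ be a random matrix with $n$ rows. Let $\Lambda$ be independent of $(\mathbf Y,\mathbf R)$, with independent entries uniform on $[-t,t]$. We can write $\Pi\mathbf R=\mathbf Y\Lambda_0^\top$ with $\Lambda_0$ independent of $\Lambda$. A fixed shift changes the law of $\Lambda$ by an amount which vanishes in total variation as $t\to\infty$. By dominated convergence, the total variation distance between the laws of
\begin{equation}\label{flat}
(\mathbf Y,\ \mathbf Y\Lambda^\top+\mathbf R)\quad\text{and}\quad(\mathbf Y,\ \mathbf Y\Lambda^\top+(I-\Pi)\mathbf R)
\end{equation}
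tends to zero as $t\to\infty$. This remains true if we append to both any variables such that $\Lambda$ is independent of these variables and $(\mathbf Y,\mathbf R)$ jointly.

\begin{proof}[Proof of Theorem \ref{degree}]
For a matrix $\Lambda$, write $T_\Lambda(x',x'')=(x',\Lambda x'+x'')$. In both parts we use matrices $\Sigma=T_\Lambda(I\oplus\Sigma')T_\Lambda^\top$, with $\Sigma'=I$ under the null hypothesis.

(i) Let $x'$ consist of the first $D$ coordinates, and take $\Lambda$ as in \eqref{flat}. Then $T_\Lambda^\top\cA T_\Lambda=\cA$. Under the alternative, draw $\Sigma'$ from the prior of Proposition~\ref{prior}, with sample size $n-D$, dimension $p-D$ and parameter $u'>(1-c)u$. Every $A\in\cA$ is diagonal on the last $p-D$ coordinates. So Proposition~\ref{prior}(i) gives $d^2(\Sigma)\ge(1-o_P(1))u'/(n-D)$, which exceeds $\varphi^2$ with probability tending to one.

By \eqref{flat}, as $t\to\infty$ the data are approximated in total variation by a randomization of $n-D$ independent $\mathcal N(0,\Sigma')$ vectors. This randomization is the same under both hypotheses. Proposition~\ref{prior}(ii) gives the lower bound.

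Conversely, project the last $p-D$ columns of the data onto the orthogonal complement of the first $D$ columns. This yields $n-D$ independent Gaussian vectors whose covariance matrix is the conditional covariance matrix of $x''$ given $x'$. For these vectors and the empty graph, $\delta$ is the same as in the original model, because the residual correlations are the same. Theorem~\ref{upper} gives the upper bound.

(ii) Let $x'$ consist of $4n$ coordinates from each clique. Put $t=(\sqrt{M/2}-1)/3$ and $\kappa=1+t^2/9$. Let $\Lambda$ be block diagonal, with one $4n\times4n$ block of independent $\mathcal N(0,t^2/(4n))$ entries for each clique. Under the alternative, take $\Sigma'=I+\kappa(\Sigma_B-I)$, where $\Sigma_B$ has dimension $p/2$ and parameter $u'>2u/\kappa^2$.

The extreme singular values of a standard Gaussian $a\times b$ matrix, $a\le b$, lie within $\sqrt a+y$ of $\sqrt b$, except with probability $2e^{-y^2/2}$ \cite{DS}. Hence, with probability tending to one, $\|\Lambda\|\le3t$, and the $n\times4n$ data matrix $\mathbf Y$ of $x'$ in every clique satisfies $\mathbf Y\mathbf Y^\top/(4n)\ge I/9$.

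The first event and $\|\Sigma'-I\|\le1/2$ imply $\Sigma\in\mathcal W_M$. Then also $P_G\Sigma\in\mathcal W_M$, since $P_G$ extracts diagonal blocks. In both models $\cA\subset\cL_G$, and $T_\Lambda^\top\cL_GT_\Lambda=\cL_G$. Only a fraction at most $1/n$ of the entries of $V$ lie inside the cliques. So Proposition~\ref{prior}(i) gives $d^2(\Sigma)\ge(1-o_P(1))\kappa^2u'/(2n)$, which exceeds $\varphi^2$ with probability tending to one.

Given the data on $x'$, the matrix $\Lambda$ adds to each remaining column an independent $\mathcal N(0,t^2\mathbf Y\mathbf Y^\top/(4n))$ noise. On the second event, its covariance matrix is at least $(\kappa-1)I$. The data are then a randomization of $n$ Gaussian vectors with covariance matrix $\Sigma'+(\kappa-1)I$, which equals $\kappa I$ under the null and $\kappa\Sigma_B$ under the alternative. Thus $\liminf\beta_w\ge\Phi(z_{1-w}-2u/\kappa^2)$. Finally, $\kappa/M$ is bounded below by a positive absolute constant.
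\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
Let $\ell=\lceil2n/(D-2)\rceil\le7n/D$. A unit consists of $n$ isolated vertices and $2n$ disjoint paths with $\ell$ vertices each. We add one edge between any two paths, in such a way that no vertex receives more than $D-2$ new edges. A unit has at most $15n^2/D$ vertices. The graph $G$ consists of $J=\lfloor pD/(15n^2)\rfloor\ge pD/(30n^2)$ units, completed by isolated vertices that carry independent standard Gaussian variables. We use independent priors on the units, and describe one of them.

Let $z\in\R^n$ be the variables at the isolated vertices, and $x_{a,i}$ the variable at vertex $i$ of path $a$. For $\kappa>0$, use the coordinates $y_a=x_{a,1}$ and $\zeta_{a,i}=(x_{a,i+1}-x_{a,i})/\kappa$. Draw $\Lambda$ uniformly from $[-t,t]^{n\times n}$. Let $\Omega$ be the inverse covariance matrix of $(y',\Lambda y'+v)$, where $y'$ and $v$ are independent standard Gaussian vectors in $\R^n$.

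\emph{Null prior.} If the edge between paths $a$ and $b$ joins $x_{a,i(a,b)}$ to $x_{b,i(b,a)}$, consider the quadratic form
\[
|z|^2+|\zeta|^2+\sum_a\Omega_{aa}x_{a,1}^2+2\sum_{a<b}\Omega_{ab}\,x_{a,i(a,b)}\,x_{b,i(b,a)} .
\]
In the original variables, its matrix belongs to $\cL_G$. In the coordinates $(y,\zeta,z)$, it tends to $|z|^2+|\zeta|^2+y^\top\Omega y$ as $\kappa\to0$, uniformly in $\Lambda$. For small $\kappa$ it therefore defines a distribution in $H_0$. This distribution is arbitrarily close in total variation to the one under which $y=(y',\Lambda y'+v)$ and $y',v,\zeta,z$ are independent and standard.

\emph{Alternative prior.} Take the last distribution, but give correlation $1/2$ to each pair $(v_a,z_a)$. The space $\cL_G$ is contained in the space of matrices which are block diagonal for the partition into path vertices and isolated vertices. This larger space is invariant under the change of variables from $x$ to $(y',v,\zeta)$. In the new variables, the covariance matrix has smallest eigenvalue $1/2$, and its inverse has $2nJ$ entries equal to $-2/3$ outside the two blocks. Hence
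\[
d^2(\Sigma)\ge\frac1{2p}\cdot\frac14\cdot\frac49\cdot2nJ\ge\frac D{270\,n}.
\]

The data matrix of $y'$ is $n\times n$ and almost surely invertible, so that $\Pi=I$ in \eqref{flat}. As $t\to\infty$, the values of $v$ thus disappear from the data, and $(y',\zeta,z)$ has the same law under both hypotheses. Choosing $t$ large and then $\kappa$ small, we make the total variation distance between the two mixtures arbitrarily small. So $\eta(\Delta)+\beta(\Delta,\varphi)\ge1$ for every test, with equality for constant tests.
\end{proof}

\section{Appendix}

For a centered random matrix $Y$, let $\Cov(Y)$ be the operator with quadratic form $B\mapsto\E\langle Y,B\rangle^2$, and let $h(Y)$ be its Hilbert--Schmidt norm. This norm is monotone on positive semidefinite operators. If $\widetilde Y$ is an independent copy of $Y$ and $\mathcal J$ is a linear map, then
\begin{equation}\label{h1}
\begin{gathered}
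\E\langle Y,\widetilde Y\rangle^2=h(Y)^2,\qquad \E\langle Y,B\rangle^2\le h(Y)\|B\|_F^2,\\
h(\mathcal JY)\le\|\mathcal J\|^2h(Y),\qquad h(Y_1+Y_2+Y_3)\le3\sum_ih(Y_i).
\end{gathered}
\end{equation}
For $Y'$ centered and independent of $Y$, the Cauchy--Schwarz inequality applied to each entry gives
\begin{equation}\label{h2}
\|\E\,Y^\top BY\|_F\le h(Y)\|B\|_F,\qquad h(Y^\top Y')\le h(Y)h(Y').
\end{equation}

The following lemma controls the errors of all the regressions jointly. It makes no assumption on the way in which they overlap.

\begin{lemma}\label{key}
Let $Z$ be an $m\times p$ standard Gaussian matrix and let $q+3\le m/2$. For $j\le p$, let $F_j\subset\R^p$ be a subspace of dimension $r_j\le q$ with projector $\Pi_j$, and let $k_j$ be a unit vector. Let $W_j^+$ be the pseudo-inverse of $\Pi_jZ^\top Z\Pi_j$, and let $N$ be the matrix whose rows are
\[
\nu_j=W_j^+Z^\top Zk_j-(m-r_j-1)W_j^+k_j .
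\]
Put $R=(k_j^\top k_l)_{j,l}$. Then $\E N=0$ and
\[
h(N)\le\frac{10\sqrt q}m\|R\|_F,\qquad\|\E NN^\top\|_F\le\frac{10q}m\|R\|_F .
\]
\end{lemma}

\begin{proof}
We first fix $j$ with $r_j\ge1$ and drop it from the notation. For $b\in\R^p$, put $Y=Z\Pi$, $P=YW^+Y^\top$ and $u=u(b)=YW^+b\in\R^m$. Differentiation gives
\begin{equation}\label{du}
du=(I-P)\,dY\,W^+b-YW^+(dY)^\top u .
\end{equation}
The two terms take values in orthogonal subspaces. So the squared Hilbert--Schmidt norm of the derivative of $u$ is
\[
\|\nabla u\|^2=(m-r)|W^+b|^2+\tr(W^+)\,b^\top W^+b .
\]
The inverse Wishart moments \cite{vR} are $\E W^+=\Pi/(m-r-1)$ and $\E[(W^+)^2]=c_2\Pi$, with
\[
c_2=\frac{m-1}{(m-r)(m-r-1)(m-r-3)}\le\frac8{m^2}.
\]
By rotation invariance, $\E[\tr(W^+)\,b^\top W^+b]=|\Pi b|^2\,\E[(\tr W^+)^2]/r\le rc_2|\Pi b|^2$. Since $|u|^2=b^\top W^+b$, we obtain
\begin{equation}\label{sob}
\|u(b)\|_{1,2}^2:=\E|u|^2+\E\|\nabla u\|^2\le\frac{10}m|\Pi b|^2 .
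\end{equation}
The function $u$ is smooth outside an algebraic set of codimension $m-r+1\ge2$, which almost every line parallel to a coordinate axis avoids. So $u$ belongs to the Gaussian Sobolev space with the norm in \eqref{sob}.

For a matrix field $\mathbf V(Z)$ in this space, let $\mathsf D\mathbf V=\langle\mathbf V,Z\rangle-\operatorname{div}\mathbf V$. By \cite[Proposition 1.3.1]{Nua}, $\E\,\mathsf D\mathbf V=0$ and $\E(\mathsf D\mathbf V)^2\le\|\mathbf V\|_{1,2}^2$. Take $dY=e_i(\Pi k)^\top$ in \eqref{du} and sum the $i$-th coordinates over $i\le m$. This gives
\[
\operatorname{div}(uk^\top)=(m-r)k^\top W^+b-k^\top W^+Y^\top u=(m-r-1)k^\top W^+b .
\]
Hence $\mathsf D(uk^\top)=b^\top\nu$.

Now let $B$ have rows $b_j$. Then $\langle N,B\rangle=\mathsf D\big(\sum_ju_j(b_j)k_j^\top\big)$ is centered, and
\[
\E\langle N,B\rangle^2\le\sum_{j,l}R_{jl}\,\langle u_j(b_j),u_l(b_l)\rangle_{1,2}=:\sum_{j,l}R_{jl}\,b_j^\top G_{jl}b_l .
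\]
By \eqref{sob}, each matrix $G_{jl}$ has rank at most $q$ and norm at most $10/m$. We have shown that $0\le\Cov(N)\le(R_{jl}G_{jl})_{j,l}$, which gives the first bound. Taking the trace of each block gives $0\le\E NN^\top\le(R_{jl}\tr G_{jl})_{j,l}$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fit}]
The claim is immediate in model (C). In the other models, let $\theta_j$ and $\sigma_j^2$ be the coefficient and the residual variance of the population regression of coordinate $j$ on those in $S_j\setminus\{j\}$. Put
\[
\omega_j=(\Sigma_{S_jS_j})^{-1}e_j=(e_j-\theta_j)/\sigma_j^2,\qquad k_j=\sigma_j\Sigma^{1/2}\omega_j,\qquad F_j=\Sigma^{1/2}\R^{S_j},\qquad F_j'=\Sigma^{1/2}\R^{S_j\setminus\{j\}} .
\]
Then $k_j$ is a unit vector of $F_j$, orthogonal to $F_j'$.

Write a batch as $\bX=Z\Sigma^{1/2}$. If the columns of $\mathbf J$ form a basis of a subspace, the corresponding matrix $W^+$ equals $\mathbf J(\mathbf J^\top Z^\top Z\mathbf J)^{-1}\mathbf J^\top$. Taking for $\mathbf J$ the relevant columns of $\Sigma^{1/2}$, we find
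\begin{equation}\label{rep}
\sigma_j\Sigma^{1/2}\widehat\omega_j=k_j-\nu_j,\qquad\sigma_j^{-1}\Sigma^{1/2}(e_j-\widehat\theta_j)=k_j-\nu_j' .
\end{equation}
Here $\nu_j$ and $\nu_j'$ are the vectors of Lemma~\ref{key} for $(F_j,k_j)$ and $(F'_j,k_j)$. In particular, $\E\widehat\omega_j=\omega_j$ and $\E\widehat\theta_j=\theta_j$.

In (D) we get $\bar A=L^\top L\in\cA$, where $L$ has rows $(e_j-\theta_j)/\sigma_j$. Suppose that $\Sigma^{-1}=L_0^\top L_0$ with $L_0$ as in the definition of $\cA$. Then $L_0X_1$ is standard Gaussian, and its $j$-th coordinate is independent of the first $j-1$ coordinates of $X_1$. So it is the standardized residual of the regression on the parents of $j$, and $L=L_0$.

In (U) we get $\bar A=P_\cL[\omega_1,\dots,\omega_p]\in\cL$. If $\Sigma^{-1}\in\cL$, its $j$-th column is supported by $S_j$ and solves $\Sigma_{S_jS_j}x=e_j$. It is thus equal to $\omega_j$, and $\bar A=\Sigma^{-1}$.
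\end{proof}

From now on we write $\Theta=\delta^2+p/n$.

\begin{lemma}\label{pilot}
In models (D) and (U), let $E=\Sigma^{1/2}(\widehat A-\bar A)\Sigma^{1/2}$. For every $\Sigma\in\cS$,
\[
h(E)\le C\eps^{1/4}\Theta,\qquad\E\|E\|_F^2\le C\eps^{1/4}\min(n,p)\,\Theta,\qquad\|\E E^2\|_F\le C\eps^{1/4}\sqrt n\,\Theta .
\]
\end{lemma}

\begin{proof}
Let $K$, $N$ and $N'$ have rows $k_j$, $\nu_j$ and $\nu_j'$, and let $R=KK^\top$. We check below that in both models
\begin{equation}\label{R}
\|R\|_F^2\le Cn\Theta .
\end{equation}
Put $a=10\sqrt q\,\|R\|_F/m$. By Lemma~\ref{key}, $h(N)\le a$ and $\|\E NN^\top\|_F\le\sqrt q\,a$, and the same holds for $N'$. By \eqref{sizes} and \eqref{R}, $a^2\le C\eps^{1/2}\min(1,p/n)\Theta$. Since $\min(1,p/n)(1+\delta)^2\le2\Theta$, we obtain
\begin{equation}\label{a}
\begin{gathered}
(1+\delta)a+a^2\le C\eps^{1/4}\Theta,\qquad a\|R\|_F\le C\eps^{1/4}\sqrt n\,\Theta,\\
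\sqrt q\,a\|R\|_F\le C\frac{qn}m\Theta\le C\eps^{3/4}\min(n,p)\,\Theta .
\end{gathered}
\end{equation}

\emph{Model (D).} By \eqref{rep}, $K^\top K=I+H$ and
\[
E=\sym(-N^\top K-K^\top N'+N^\top N'),
\]
where $N$ and $N'$ are independent. The matrix $R$ has unit diagonal and the same spectrum as $I+H$. So $\|R\|_F^2=p+\delta^2$, which gives \eqref{R}, and $\|K\|^2\le1+\delta$. By \eqref{h1} and \eqref{h2}, $h(E)\le6(1+\delta)a+3a^2$. Next,
\[
\E\|E\|_F^2\le3\big(\langle R,\E NN^\top\rangle+\langle R,\E N'N'^\top\rangle+\langle\E NN^\top,\E N'N'^\top\rangle\big)\le C\sqrt q\,a\|R\|_F ,
\]
where we used $\sqrt q\,a\le C\|R\|_F$.

For the last bound we use the matrix inequalities $(\sym Y)^2\le(YY^\top+Y^\top Y)/2$ and, for symmetric matrices, $(Y_1+Y_2+Y_3)^2\le3\sum_iY_i^2$. They reduce the problem to the following three terms and those obtained by exchanging $N$ and $N'$:
\[
\begin{gathered}
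\|K^\top(\E NN^\top)K\|_F\le(1+\delta)\sqrt q\,a,\qquad\|\E N^\top RN\|_F\le a\|R\|_F,\\
\|\E N^\top(\E N'N'^\top)N\|_F\le\sqrt q\,a^2\le Ca\|R\|_F .
\end{gathered}
\]
The last two follow from \eqref{h2}. We conclude by \eqref{a} and $q\le n$.

\emph{Model (U).} Let $\Psi=[\omega_1,\dots,\omega_p]$. Its columns have norm at most $M$, and each row has at most $q$ nonzero entries. So $\|\Psi\|\le M\sqrt q$.

The vector $\omega_j$ minimizes $|\Sigma^{1/2}(x-\Sigma^{-1}e_j)|$ over $x\in\R^{S_j}$, and the $j$-th column of $\bar A$ belongs to $\R^{S_j}$. Hence
\[
\|\Sigma^{1/2}(\Psi-\Sigma^{-1})\|_F\le\|\Sigma^{1/2}(\bar A-\Sigma^{-1})\|_F\le\sqrt M\,\delta .
\]
We have $R=\diag(\sigma_j)\Psi^\top\Sigma\Psi\diag(\sigma_j)$ with $\sigma_j^2\in[1/M,M]$, and $\Psi^\top\Sigma\Psi=\Psi^\top+\Psi^\top\Sigma(\Psi-\Sigma^{-1})$. So $\|R\|_F^2\le C(p+q\delta^2)$, which gives \eqref{R}.

By \eqref{rep}, $E_0=\widehat A-\bar A$ is the image of $N$ under a linear map of norm at most $M$. Thus $h(E_0)\le Ca$. As $E_0\in\cL_G$, a space of dimension at most $pq$, we get
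\[
\E\|E_0\|_F^2\le\sqrt{pq}\,h(E_0)\le C\sqrt q\,a\|R\|_F ,
\]
using $\|R\|_F\ge\sqrt p$. Each entry of $\E E_0^2$ is a sum of at most $q$ covariances between entries of $E_0$, so
\[
\|\E E_0^2\|_F^2\le q\sum_{i,l,j}\Cov\big((E_0)_{ij},(E_0)_{lj}\big)^2\le q\,h(E_0)^2 .
\]
Passing from $E_0$ to $E$ multiplies each of the three quantities by at most $M^2$. For the last one, this follows from $E^2\le M\,\Sigma^{1/2}E_0^2\Sigma^{1/2}$. We conclude by \eqref{a}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
The $\xi_i$ are independent and centered, with covariance operator $2\,\mathrm{Id}$ on the space of symmetric matrices. In each model we shall write
\begin{equation}\label{hoef}
\Dn=\mu+\frac1{n'}\sum_i\langle\xi_i,Y\rangle+\frac1{n'(n'-1)}\sum_{i\ne l}\langle\xi_i,\cT\xi_l\rangle ,
\end{equation}
where the number $\mu$, the symmetric matrix $Y$ and the self-adjoint operator $\cT$ depend only on $\Sigma$ and the batches. Given the batches, the two sums are centered and uncorrelated. Therefore
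\begin{equation}\label{three}
\E(\Dn-\delta^2-\mathcal U_n)^2=\E(\mu-\delta^2)^2+\frac{2\,\E\|Y\|_F^2}{n'}+\frac{8\,\E\|\cT-\mathrm{Id}\|_{HS}^2}{n'(n'-1)} .
\end{equation}
We bound each term by $C\eps^{1/4}\Theta^2$, using $1/n\le\eps$ and $\delta^2/n\le\Theta^2/p\le\eps\Theta^2$.

\emph{Models (D) and (U).} For $i=1,2$, write $\Sigma^{1/2}\widehat A_i\Sigma^{1/2}=I+H_i$, with $H_i=H+E_i$. Expanding \eqref{stat}, we obtain \eqref{hoef} with
\[
\mu=\langle H_1,H_2\rangle,\qquad Y=H_1+H_2+2\sym(H_1H_2),\qquad\cT\xi=\sym\big((I+H_1)\xi(I+H_2)\big).
\]
First, $\mu-\delta^2=\langle H,E_1+E_2\rangle+\langle E_1,E_2\rangle$. By \eqref{h1} and Lemma~\ref{pilot},
\[
\E(\mu-\delta^2)^2\le2h(E)\delta^2+h(E)^2\le C\eps^{1/4}\Theta^2 .
\]
Second, put $s=\E\|H_1\|_F^2=\delta^2+\E\|E\|_F^2$. Lemma~\ref{pilot} gives both $s/n\le C\eps^{1/4}\Theta$ and $s/n\le C\eps^{1/4}\Theta^2$. By independence, $\E\|H_1H_2\|_F^2=\|H^2+\E E^2\|_F^2$, so
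\[
\frac1n\E\|Y\|_F^2\le\frac Cn\big(s+\delta^4+\|\E E^2\|_F^2\big)\le C\eps^{1/4}\Theta^2 .
\]
Third, $\|\cT-\mathrm{Id}\|_{HS}\le\sqrt p\,(\|H_1\|_F+\|H_2\|_F)+\|H_1\|_F\|H_2\|_F$. So the last term of \eqref{three} is at most $C(ps+s^2)/n^2\le C\eps^{1/4}\Theta^2$.

\emph{Model (C).} Put $\bar\Sigma=P_G\Sigma$ and $\Gamma=\Sigma-\bar\Sigma$. Then $\delta^2=\tr[(\bar A\Gamma)^2]\ge\|\Gamma\|_F^2/M^2$. For every $x\in\R^p$,
\[
\E|(\widehat\Sigma_G-\bar\Sigma)x|^2=\frac1m\sum_i\Var\Big(X_{1,i}\sum_{j\in S_i}x_jX_{1,j}\Big)\le\frac{2M^2q}m|x|^2 .
\]
Write $f(x)=\int\hat f(t)e^{\mathrm itx}dt$, where $\int|t\hat f(t)|dt<\infty$, and use
\[
e^{\mathrm it\widehat\Sigma_G}-e^{\mathrm it\bar\Sigma}=\mathrm i\int_0^te^{\mathrm iy\widehat\Sigma_G}(\widehat\Sigma_G-\bar\Sigma)e^{\mathrm i(t-y)\bar\Sigma}dy .
\]
The exponentials are unitary, the one on the right is deterministic, and $f(\bar\Sigma)=\bar A$. By Minkowski's inequality, for every fixed matrix $B$,
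\begin{equation}\label{W}
\E\|(\widehat W-\bar A)B\|_F^2\le C\frac qm\|B\|_F^2 .
\end{equation}
Note also that $\|\widehat W\|\le C$.

Let $\mathcal J\xi=(\mathrm{Id}-P_G)(\Sigma^{1/2}\xi\Sigma^{1/2})$, so that $Y_i=\mathcal J(I+\xi_i)$ and $\mathcal JI=\Gamma$. Then \eqref{statC} has the form \eqref{hoef}, with
\[
\mu=\tr[(\widehat W\Gamma)^2],\qquad Y=2\mathcal J^*(\widehat W\Gamma\widehat W),\qquad\cT\xi=\mathcal J^*\big(\widehat W(\mathcal J\xi)\widehat W\big).
\]
We have $|\mu-\delta^2|\le C\delta\|(\widehat W-\bar A)\Gamma\|_F$, so $\E(\mu-\delta^2)^2\le C\delta^4q/m$ by \eqref{W}. Also $\|Y\|_F\le C\delta$.

Finally, put $\widetilde W=\Sigma^{1/2}\widehat W\Sigma^{1/2}$. The operator $\cT$ differs from $\xi\mapsto\widetilde W\xi\widetilde W$ by an operator of rank at most $2pq$ and norm at most $C$. Moreover, $\|\widetilde W\|\le C$ and $\|\widetilde W-I\|_F\le\delta+M\|\widehat W-\bar A\|_F$. Using \eqref{W} with $B=I$, we get
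\[
\frac1{n^2}\E\|\cT-\mathrm{Id}\|_{HS}^2\le\frac C{n^2}\Big(pq+p\delta^2+\frac{p^2q}m\Big)\le C\eps^{3/4}\Theta^2 .
\]
This bounds the three terms of \eqref{three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prior}]
(i) By Jensen's inequality, $\E\|B\|$ is at most the expected norm of a full $p\times p$ matrix of independent $\mathcal N(0,\tau^2)$ entries. So $\E\|B\|\le2\tau\sqrt p=O(n^{-1/2})$. Also $\max_j|s_j^2-1|\le2u/n$. The expansions follow, and the estimate of $\|V\|_F^2$ is the law of large numbers.

(ii) Let $Y_1,\dots,Y_p\in\R^n$ be the columns of the data matrix. Under $\Sigma_B$, $Y_j$ equals $\sum_{l<j}B_{jl}Y_l$ plus an independent $\mathcal N(0,s_j^2I_n)$ vector. Row $j$ of $B$ is independent of $Y_1,\dots,Y_{j-1}$. Under $\PP_\pi$, the conditional law of $Y_j$ given these columns is therefore $\mathcal N(0,I_n+\Gamma_j)$, where
\[
\Gamma_j=\tau^2\sum_{l<j}\zeta_l,\qquad\zeta_l=Y_lY_l^\top-I_n .
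\]
Hence
\[
\log\frac{d\PP_\pi}{d\PP_I}=\frac12\sum_j\Big[Y_j^\top\big(I_n-(I_n+\Gamma_j)^{-1}\big)Y_j-\log\det(I_n+\Gamma_j)\Big].
\]

Under $\PP_I$ we have $\E\|\zeta_1\|_F^2=n(n+1)$, $\Var\|\zeta_1\|_F^2=O(n^3)$ and $\E\langle\zeta_1,\zeta_2\rangle^2=2n(n+1)$. Thus, uniformly in $j$,
\[
\E\|\Gamma_j\|_F^2=\tau^4(j-1)n(n+1),\qquad\Var\|\Gamma_j\|_F^2\le C\tau^8(pn^3+p^2n^2)=o(p^{-2}).
\]
It follows that $\sum_j\|\Gamma_j\|_F^2\to2u^2$ in probability and that $\sum_j\E\|\Gamma_j\|_F^4=O(1/p)$. In particular $\max_j\|\Gamma_j\|\to0$ in probability. Moreover, the martingale $\sum_j(Y_j^\top\Gamma_j^2Y_j-\tr\Gamma_j^2)$ has variance $O(1/p)$. A Taylor expansion now gives
\[
\log\frac{d\PP_\pi}{d\PP_I}=\frac12\sum_j(Y_j^\top\Gamma_jY_j-\tr\Gamma_j)-\frac{u^2}2+o_P(1).
\]
The first term on the right is a martingale. Its conditional variances sum to $\frac12\sum_j\|\Gamma_j\|_F^2\to u^2$, and the fourth moments of its increments sum to $O(1/p)$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, it tends to $\mathcal N(0,u^2)$. The error probabilities follow from Le Cam's third lemma and the Neyman--Pearson lemma.
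\end{proof}

\end{document}
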